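# A short proof of the Kanade–Russell identities modulo nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the three symmetric Kanade–Russell identities modulo nine by the method that Rogers and Ramanujan used for their own identities. We insert a variable $x$ into the double sums and show that the results are very-well-poised single series in base $q^9$, because both satisfy the same $q$-difference equations. The verification reduces to evaluating five polynomials at three points. At $x=1$ the single series become the partial fraction expansion of the reciprocal of a theta function. The proof quotes no result on $q$-series and can be checked by hand. The two asymmetric identities follow from the same formulas at $x=q$ and $x=1/q$.

## 1. Introduction

Write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$ and $(a_1,\dots,a_s;q)_n=\prod_i(a_i;q)_n$ for $0\le n\le\infty$. Put

$$
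F(x,y)=\sum_{m,n\ge0}\frac{q^{m^2+3mn+3n^2}x^my^n}{(q;q)_m(q^3;q^3)_n}.
$$

**Theorem 1.** *As formal power series in $q$, and as holomorphic functions on $|q|<1$,*

$$
\begin{aligned}
F(1,1)&=\frac1{(q,q^3,q^6,q^8;q^9)_\infty},\\
F(q,q^3)&=\frac1{(q^2,q^3,q^6,q^7;q^9)_\infty},\\
F(q^2,q^3)&=\frac1{(q^3,q^4,q^5,q^6;q^9)_\infty}.
\end{aligned}
$$

### Previous work

Kanade and Russell [3] conjectured these identities in terms of partitions, and Kurşungöz [4] found the double sums. I know of two proofs, both from September 2026.

Mizuno [5] shows that a cubic form takes the same value on the three sums and on the three products. This uses bilinear identities for a dual double sum, a Casoratian, Morita's connection formula, and identities for theta and Lambert series. He concludes with Tsuchioka's coefficientwise inequalities [8], which rest on vertex operators for level 3 modules of $D_4^{(3)}$.

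Xia [10] proves Theorem 1, its two asymmetric companions, and several dual identities. For Theorem 1 he embeds the sums in sequences such as $F(q^{3n},q^{6n})$ and builds sequences on the product side from divided differences. He proves a common recurrence by residue calculus and rational certificates. He then matches the sequences as $n\to\infty$, using a multiple-sum expansion of the divided differences. The asymmetric identities need a second family of certificates.

### What is new

Define

$$
A(x)=F(x,x^2),\qquad B(x)=F(qx,q^3x^2),\qquad C(x)=F(q^2x,q^3x^2).
$$

Theorem 1 evaluates $A(1)$, $B(1)$ and $C(1)$. **In every term indexed by $k$, the letter $t$ stands for $q^{9k}$.** Put

$$
\begin{aligned}
\mu_k(x)&=\frac{(-1)^kq^{9k(k+1)/2}x^{3k}}{(q^9;q^9)_k},\\
a_k(x)&=\mu_k(x)\,\frac{(q^2x^2t,\,q^4x^2t;q^3)_\infty}{(x^3t;q^9)_\infty\,(q^3x,\,q^{-1}xt,\,qxt;q^3)_\infty},\\
c_k(x)&=\mu_k(x)\,\frac{(q^7x^2t,\,q^8x^2t;q^3)_\infty}{(q^9x^3t;q^9)_\infty\,(q^3x,\,q^4xt,\,q^5xt;q^3)_\infty},
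\end{aligned}
$$

and

$$
\begin{gathered}
\tilde A(x)=(1-x/q)\sum_{k\ge0}(1-x^3t^2)\,a_k(x),\qquad
\tilde C(x)=\sum_{k\ge0}(1-q^9x^3t^2)\,c_k(x),\\
\tilde B(x)=\tilde C(x)+q^2x\,\tilde A(q^3x).
\end{gathered}
$$

**Theorem 2.** *Let $0<q<1$. Then $A=\tilde A$, $B=\tilde B$ and $C=\tilde C$ as meromorphic functions of $x\in\mathbb C$.*

This is an analogue of the Rogers–Selberg identity. As far as I know, Theorem 2 and the resulting proof of Theorem 1 (Sections 2–4) are new. Because $x$ is a free variable, the only boundary condition needed is the evident one, $\tilde C(0)=1$. A symmetry reduces the difference equations to the small table in Section 3.3. We use no representation theory, partition combinatorics, connection formula, divided differences or computer algebra. Section 5, which Theorem 1 does not need, reads off the two asymmetric identities.

### Sources of the ideas

The overall method is that of Rogers and Ramanujan [6], developed by Selberg [7] and Andrews [1]. It includes the device of splitting the very-well-poised factor and shifting the index in one part. Difference equations for the partition generating functions behind $A,B,C$ were found by Chern and Li [2]. The elementary relations (1) and (2) below are also used in [5, 10].

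The form of $\tilde A$ and $\tilde C$ was suggested by Xia's residue kernel [10]. He sums residues at the interpolation nodes. Our series arise by taking the residues at the poles of the reciprocal theta function instead, and replacing $q^{3n}$ by $x$. No result of these papers is assumed.

### Conventions

Both sides of each identity in Theorem 1 converge locally uniformly on $|q|<1$, and their Taylor series are the corresponding formal series. It therefore suffices to treat real $q$, and **we fix $0<q<1$**.

The functions $A,B,C$ are entire. On any bounded set of $x$, the $k$-dependent infinite products in our summands tend to $1$ uniformly as $k\to\infty$, while $\mu_k$ decays faster than any geometric sequence. So each single sum in $x$ below defines a meromorphic function. It converges absolutely and locally uniformly away from the poles of its terms. In particular, $\tilde A,\tilde B,\tilde C$ are holomorphic at $0$, and $\tilde C(0)=1$.

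## 2. The difference equations

**Lemma 3.** *The triple $(A,B,C)$ is the only triple of power series in $x$ with $C(0)=1$ that satisfies*

$$
q^2x\,A(q^3x)=B(x)-C(x),\tag{E1}
$$

$$
q^7x^3\,C(q^3x)=(1+qx)B(x)-A(x),\tag{E2}
$$

$$
C(x/q^3)=A(x)+xB(x)+x^2C(x).\tag{E3}
$$

*Proof.* Let $F_{i,j}=F(q^ix,q^jx^2)$. Subtracting termwise and shifting $m$, respectively $n$, gives

$$
F_{i,j}=F_{i+1,j}+q^{i+1}x\,F_{i+2,j+3},\tag{1}
$$

$$
F_{i,j}=F_{i,j+3}+q^{j+3}x^2F_{i+3,j+6}.\tag{2}
$$

We have $(A,B,C)=(F_{0,0},F_{1,3},F_{2,3})$, and

$$
A(q^3x)=F_{3,6},\qquad C(q^3x)=F_{5,9},\qquad C(x/q^3)=F_{-1,-3}.
$$

Equation (E1) is (1) at $(i,j)=(1,3)$. Equation (E3) is (2) at $(-1,-3)$ followed by (1) at $(-1,0)$. Next, (2) at $(0,0)$ followed by (1) at $(0,3)$ gives

$$
A-B=qx\,(F_{2,6}+q^2xF_{3,6}).\tag{3}
$$

Here $F_{2,6}=C-q^6x^2F_{5,9}$ by (2) at $(2,3)$, and $q^2xF_{3,6}=B-C$ by (E1). This proves (E2).

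Suppose two solutions differ. Let $x^n$ be the lowest power occurring in their difference, with coefficient vector $(\alpha,\beta,\gamma)\ne0$. The three equations give $\beta=\gamma$, $\alpha=\beta$ and $q^{-3n}\gamma=\alpha$. Hence $\gamma\ne0$ and $n=0$. This is impossible, since both solutions have $C(0)=1$. ∎

## 3. Proof of Theorem 2

The triple $(\tilde A,\tilde B,\tilde C)$ satisfies (E1) by definition. By Lemma 3 and analytic continuation, it suffices to show that it satisfies (E2) and (E3) for $0<x<q$. Fix such an $x$.

### 3.1. A common summand

Put

$$
w_k=\mu_k(x)\,\frac{(q^{10}x^2t,\,q^{11}x^2t;q^3)_\infty}{(q^9x^3t;q^9)_\infty\,(q^3x,\,qxt,\,q^2xt;q^3)_\infty}.
$$

For a polynomial $R(t)$, write $\langle R\rangle=\sum_{k\ge0}R(q^{9k})\,w_k$. We abbreviate

$$
\begin{gathered}
u_i=1-q^ixt,\qquad v_i=1-q^ix^2t,\qquad \delta=1-q^9x^3t^2,\\
U=u_1u_2u_4u_5,\qquad V=v_4v_5v_7v_8.
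\end{gathered}
$$

**Lemma 4.** *We have*

$$
\begin{aligned}
\tilde A(x)&=\langle R_A\rangle, & R_A&=v_2V+q^8x^4t\,u_7U,\\
\tilde C(x)&=\langle R_C\rangle, & R_C&=\delta\,u_1u_2v_7v_8,\\
q^2x\,\tilde A(q^3x)&=\langle R_1\rangle, & R_1&=q^2x(1-q^2x)(1-q^3x)\,\delta\,t\,u_1v_8,\\
q^7x^3\,\tilde C(q^3x)&=\langle R_2\rangle, & R_2&=qx(1-t)V+q^7x^3t(1-q^9x^3t)U,\\
\tilde C(x/q^3)&=\langle R_3\rangle, & R_3&=(v_1v_2V-x^3u_7u_8U)/(1-x).
\end{aligned}
$$

*Consequently $\tilde B(x)=\langle R_B\rangle$, where $R_B=R_C+R_1$.*

*Proof.* A prime means that $k$ is replaced by $k+1$, and hence $t$ by $q^9t$. Each comparison of summands below uses only $(z;p)_\infty=(1-z)(zp;p)_\infty$ and

$$
\mu_k(q^{\pm3}x)=t^{\pm1}\mu_k(x),\qquad [(1-t)\mu_k(x)]'=-q^9x^3t\,\mu_k(x).
$$

The formulas with $R_C$ and $R_1$ hold term by term, because

$$
c_k(x)=u_1u_2v_7v_8\,w_k,\qquad a_k(q^3x)=(1-q^3x)\,t\,u_1v_8\,w_k.
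$$

For the other three, we split the summand in two and shift the index in one part. A term $X_k$ containing the factor $1-t$ vanishes at $k=0$, so $\sum_{k\ge0}X_k=\sum_{k\ge0}X_k'$.

For $\tilde A(x)$, use

$$
(1-x/q)(1-x^3t^2)=(1-x^3t)\,u_{-1}-(x/q)(1-t)\,v_1
$$

together with

$$
(1-x^3t)\,u_{-1}\,a_k(x)=v_2V\,w_k,\qquad
[(1-t)\,v_1\,a_k(x)]'=-q^9x^3t\,u_7U\,w_k.
$$

For $\tilde C(q^3x)$, use

$$
1-q^{18}x^3t^2=\frac{v_{10}v_{11}-q^3x\,u_7u_8}{1-q^3x}
$$

together with

$$
\frac{v_{10}v_{11}}{1-q^3x}\,c_k(q^3x)=t(1-q^9x^3t)\,U\,w_k,\qquad
-\frac{q^9x^3u_7u_8}{1-q^3x}\,c_k(q^3x)=[(1-t)\,V\,w_k]'.
$$

For $\tilde C(x/q^3)$, use

$$
1-x^3t^2=t(1-x^3t)+(1-t)
$$

together with

$$
t(1-x^3t)\,c_k(x/q^3)=\frac{v_1v_2V}{1-x}\,w_k,\qquad
[(1-t)\,c_k(x/q^3)]'=-\frac{x^3u_7u_8U}{1-x}\,w_k.
$$

Summing over $k$ gives the stated formulas. ∎

Thus (E2) and (E3) will follow from two identities between polynomials in $t$:

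$$
R_2=(1+qx)R_B-R_A,\qquad R_3=R_A+xR_B+x^2R_C.\tag{4}
$$

### 3.2. Three values suffice

For a polynomial $f(t)$ of degree at most $6$, put

$$
f^*(t)=q^{27}x^9t^6\,f\!\left(\frac1{q^9x^3t}\right).
$$

This is a linear involution. Call $R$ *skew* if $\deg R\le6$ and $R^*=-R$.

The substitution $t\mapsto1/(q^9x^3t)$ sends $u_i$ to $-v_{9-i}/(q^{9-i}x^2t)$ and $v_i$ to $-u_{9-i}/(q^{9-i}xt)$. In particular, it sends $V$ to $U/(q^{12}x^4t^4)$. Hence

$$
\begin{aligned}
(v_2V)^*&=-q^8x^4t\,u_7U,\\
((1-t)V)^*&=-q^6x^2t(1-q^9x^3t)\,U,\\
(v_1v_2V)^*&=x^3u_7u_8U.
\end{aligned}
$$

Likewise $f^*=q^9x^3t^2f$, and so $f-f^*=\delta f$, when $f=u_1u_2v_7v_8$ or $f=t\,u_iv_{9-i}$. Each of the five polynomials $R_A,R_C,R_1,R_2,R_3$ is therefore of the form $f-f^*$. So they are skew, and so is $R_B$.

**Lemma 5.** *A skew polynomial that vanishes at $t=0$, $1/(qx)$ and $1/(q^2x)$ is zero.*

*Proof.* By skewness it also vanishes at the images $1/(q^8x^2)$ and $1/(q^7x^2)$ of the last two points under the substitution. It vanishes as well at the two fixed points $\pm(q^9x^3)^{-1/2}$, where $R^*(t)=R(t)$. These seven zeros are distinct because $0<q,x<1$, and the degree is at most $6$. ∎

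### 3.3. The three values

At $t=1/(qx)$ we have $u_1=U=0$ and $v_i=1-q^{i-1}x$.

At $t=1/(q^2x)$ we have $u_2=U=0$, $v_i=1-q^{i-2}x$, $u_1=1-1/q$ and $\delta=1-q^5x$.

The polynomial $V$ is nonzero at these two points and at $t=0$. The values of $R/V$ can now be read off from Lemma 4.

| $R$ | $t=0$ | $t=1/(qx)$ | $t=1/(q^2x)$ |
|---|---|---|---|
| $R_A$ | $1$ | $1-qx$ | $1-x$ |
| $R_B=R_C+R_1$ | $1$ | $0$ | $1-1/q$ |
| $R_C$ | $1$ | $0$ | $0$ |
| $R_2$ | $qx$ | $qx-1$ | $qx-1/q$ |
| $R_3$ | $1+x+x^2$ | $1-qx$ | $1-x/q$ |

Both identities (4) hold in every column. By Lemma 5 they hold identically. This proves (E2) and (E3) for $(\tilde A,\tilde B,\tilde C)$, and with them Theorem 2. ∎

## 4. Proof of Theorem 1

We need one classical expansion, whose proof we include.

**Lemma 6.** *For $0<p<z<1$,*

$$
\sum_{k\ge0}\frac{(-1)^kp^{k(k+1)/2}(1-p^{2k+1})}{(1-zp^k)(1-p^{k+1}/z)}=\frac{(p;p)_\infty^2}{(z,p/z;p)_\infty}.
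$$

*Proof.* The product $d_k=(1-zp^k)(1-p^{k+1}/z)$ is linear in $y=z+p/z$. It vanishes at $z=p^{-k}$, and the corresponding values of $y$ are distinct for distinct $k\ge0$. For $0\le k\le N$, at $z=p^{-k}$ we have

$$
\prod_{\substack{0\le j\le N\\ j\ne k}}d_j
=\prod_{\substack{0\le j\le N\\ j\ne k}}(1-p^{j-k})(1-p^{j+k+1})
=\frac{(p;p)_{N-k}\,(p;p)_{N+k+1}}{(-1)^kp^{k(k+1)/2}(1-p^{2k+1})}.
$$

Partial fractions in $y$ therefore give

$$
\frac1{d_0d_1\cdots d_N}=\sum_{k=0}^N\frac{(-1)^kp^{k(k+1)/2}(1-p^{2k+1})}{(p;p)_{N-k}\,(p;p)_{N+k+1}\;d_k}.
$$

Let $N\to\infty$. Dominated convergence applies because $(p;p)_n\ge(p;p)_\infty>0$. ∎

By Theorem 2 and Lemma 4,

$$
A(x)=\langle R_A\rangle,\qquad B(x)=\langle R_B\rangle,\qquad C(x)=\langle R_C\rangle
$$

for $0<x<q$. The weights $w_k$ are holomorphic on $|x|<1/q$, and $R_A,R_B,R_C$ are polynomials in $x$ as well as in $t$. So these equalities hold throughout that disc.

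Put $x=1$. Then $u_i=v_i=1-q^it$, $\delta=1-q^9t^2$, and

$$
w_k=\frac{(-1)^kq^{9k(k+1)/2}}{(q^3;q^3)_\infty(q^9;q^9)_\infty\;u_1u_2u_4u_5u_7u_8}.
$$

The three polynomials become

$$
\begin{aligned}
R_A&=u_2u_4u_5u_7\,(u_8+q^8t\,u_1)=\delta\,u_2u_4u_5u_7,\\
R_B&=\delta\,u_1u_8\bigl(u_2u_7+q^2(1-q^2)(1-q^3)t\bigr)=\delta\,u_1u_4u_5u_8,\\
R_C&=\delta\,u_1u_2u_7u_8.
\end{aligned}
$$

Hence $A(1)$, $B(1)$, $C(1)$ are the cases $r=1,2,4$ of

$$
\frac1{(q^3;q^3)_\infty(q^9;q^9)_\infty}\sum_{k\ge0}\frac{(-1)^kq^{9k(k+1)/2}(1-q^{18k+9})}{(1-q^{9k+r})(1-q^{9k+9-r})}.
$$

By Lemma 6 with $p=q^9$ and $z=q^r$, this equals

$$
\frac{(q^9;q^9)_\infty}{(q^3;q^3)_\infty\,(q^r,q^{9-r};q^9)_\infty}=\frac1{(q^r,q^3,q^6,q^{9-r};q^9)_\infty}.
$$

Theorem 1 is proved. ∎

## 5. The two asymmetric identities

The two remaining Kanade–Russell identities modulo nine were first proved by Xia [10]. Their double-sum forms come from [4, 9].

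**Corollary 7.** *For $|q|<1$,*

$$
F(q,q^2)=\frac1{(q^2,q^3,q^5,q^8;q^9)_\infty},\qquad
F(q,q^4)+qF(q^2,q^4)=\frac1{(q,q^4,q^6,q^7;q^9)_\infty}.
$$

*Proof.* Again we may take $0<q<1$. The first left side is $A(q)$. As $x\to q$, the factor $1-x/q$ kills every term of $\tilde A(x)$ except the one with $k=0$, where it cancels a pole. Hence

$$
A(q)=\frac{(q^4,q^6;q^3)_\infty}{(q^{12};q^9)_\infty\,(q^2,q^3,q^4;q^3)_\infty}=\frac1{(q^3;q^9)_\infty(q^2;q^3)_\infty}.
$$

By (3), the second left side is $A(1/q)-B(1/q)$. For $0<x<q$, the polynomial

$$
R_4=\frac{qx(1-q^3x)(1-q^4x)}{1-q}\;\delta\,t\,u_2v_7
$$

is skew, and its row in the table would be $(0,1,0)$. The row of $R_1$ is $(0,0,1-1/q)$. Lemma 5 gives $R_A-R_B=(1-qx)\bigl(R_4+R_1/(q-1)\bigr)$. Therefore, as meromorphic functions,

$$
A(x)-B(x)=(1-qx)\Bigl(\langle R_4\rangle+\frac{q^2x\,A(q^3x)}{q-1}\Bigr).
$$

Let $x\to1/q$. Among the weights, only $w_0$ has a pole there, so only the term $k=0$ of $\langle R_4\rangle$ survives. Its limit is

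$$
(1-q^2)(1-q^3)(1-q^5)(1-q^6)\,\frac{(q^8,q^9;q^3)_\infty}{(q^6;q^9)_\infty\,(q,q^2,q^3;q^3)_\infty}=\frac1{(q^6;q^9)_\infty(q;q^3)_\infty}.
$$

These are the two stated products. ∎
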